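\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\dl}{\dot\lambda}

\begin{document}

\title[Sharp smoothing for periodic KdV]{Sharp Global Smoothing for the Periodic KdV Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smoothing exponents of the periodic Korteweg--de Vries equation for $H^s$ data in the whole well-posedness range $s\ge-1$. If each Fourier mode of the data is rotated with its KdV frequency, the result differs from the solution by a term which is bounded in $H^{\min(3s+2,s+1)}$ for all time, with an arbitrarily small loss when $s=-1/2$. For $s>-1/2$ and $s\le s_1\le\min(3s+1,s+1)$, endpoint included, the solution differs from the Airy evolution by $O(\la t\ra^{(s_1-s)/\min(2s+1,3)})$ in $H^{s_1}$. Examples show that the Sobolev exponents, the loss at $s=-1/2$, and the power of $t$ are all optimal. As an application, for measures and for white noise the nonlinear part of the solution lies in $H^{1/2-}$.
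\end{abstract}

\maketitle

\section{Introduction}

We consider real solutions of the Korteweg--de Vries (KdV) equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{kdv}
\left\{
\begin{array}{l}
u_t+u_{xxx}+2uu_x=0,\qquad x\in\T,\quad t\in\R,\\
u(x,0)=g(x)\in H^s(\T),
\end{array}
\right.
\end{equation}
and ask how much regularity is gained when the linear part of the motion is subtracted. There are two natural choices for this linear part. One is the Airy evolution $e^{tL}g$, where $L=-\partial_x^3-2\la g\ra\partial_x$ and $\la g\ra$ is the mean of $g$. The other is
$$
W(t)g=\sum_{n\in\Z}e^{i\omega_nt}g_ne^{inx},
$$
where $\omega_n=-\omega_{-n}$ are the KdV frequencies of $g$, recalled in Section~\ref{sec:known}. For both choices we find the exact gain, for every $s\ge-1$.

We first review the earlier work. Equation \eqref{kdv} is globally well-posed in $H^s$ for $s\ge0$ by Bourgain \cite{Bou}, for $s\ge-1/2$ by the work of Kenig, Ponce and Vega \cite{KPV} and of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, and for $s\ge-1$ by Kappeler and Topalov \cite{KT}; see also Killip and Vi\c{s}an \cite{KV}. Molinet \cite{Mol} showed that it is ill-posed for $s<-1$.

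Erdo\u{g}an and Tzirakis \cite{ET} combined the normal form of Babin, Ilyin and Titi \cite{BIT} with Bourgain's spaces to prove that
$$
u(t)-e^{tL}g\in C^0_tH^{s_1}_x\qquad\text{for } s>-1/2,\quad s_1<\min(3s+1,s+1).
$$
Their bound grows at least linearly in time. They also observed that a resonant cubic term prevents their method from passing $3s+1$. S.~Oh \cite{Oh} absorbed that term into a phase shift and reached every $s_1<s+1$ for $-1/2<s\le0$, with a polynomial bound in time whose degree blows up as $s_1\to s+1$.

The integrable structure has given endpoint results at nonnegative regularity. For integers $s\ge0$, Kappeler, Schaad and Topalov \cite{KST} proved that $u(t)-W(t)g$ is bounded in $H^{s+1}$. They deduced this from the one-smoothing property of the Birkhoff map, established near the origin by Kuksin and Perelman \cite{KuP}; for related interpolation results see \cite{KT2}. The bound $\|u(t)-e^{tL}g\|_{H^{s+1}}\les\la t\ra$ was obtained in \cite{KST} for integers $s\ge1$, and by Kappeler and Molnar \cite{KM} for $s=0$. We know of no endpoint result for $s<0$, and of no smoothing theorem for general $H^s$ data with $s\le-1/2$. For random data slightly below $H^{-1/2}$, see T.~Oh \cite{TOh}.

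\subsection{Main Results}
We call $s_1$ \emph{admissible} for $s$ if
$$
s_1\le\min(3s+2,s+1)\qquad\text{and}\qquad(s,s_1)\ne(-\tfrac12,\tfrac12).
$$

\begin{theorem}\label{thm:W}
Let $s\ge-1$ and let $s_1$ be admissible. For every real $g\in H^s$, the solution of \eqref{kdv} satisfies $u(t)-W(t)g\in C^0_tH^{s_1}_x$ and
$$
\sup_{t\in\R}\|u(t)-W(t)g\|_{H^{s_1}}\le C(s,s_1,\|g\|_{H^s}).
$$
\end{theorem}

{\bf Remark 1.} The gain is one derivative for $s>-1/2$, and $2s+2$ derivatives for $-1\le s<-1/2$. In view of \cite{KST}, the main new content is the range $-1<s<0$.

\begin{theorem}\label{thm:Airy}
Let $s>-1/2$ and $s\le s_1\le\min(3s+1,s+1)$. For every real $g\in H^s$ we have $u(t)-e^{tL}g\in C^0_tH^{s_1}_x$ and
$$
\|u(t)-e^{tL}g\|_{H^{s_1}}\le C(s,s_1,\|g\|_{H^s})\la t\ra^{\theta},\qquad\theta=\frac{s_1-s}{\min(2s+1,3)}.
$$
\end{theorem}

{\bf Remark 2.} This adds the endpoint to the theorem of \cite{ET} and lowers the growth rate. We have $\theta<1$ except at the endpoint with $s\le0$. For $s\ge1$ the $H^{s+1}$ norm grows at most like $\la t\ra^{1/3}$, in place of the linear bound of \cite{KST}.

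Neither theorem can be improved.

\begin{theorem}\label{thm:sharp}
Let $s\ge-1$.
\begin{itemize}
\item[(i)] If $s_1$ is not admissible, there is a real mean-zero $g\in H^s$ with
$$
\sum_{n:\,g_n=0}\la n\ra^{2s_1}|u_n(t)|^2=\infty\qquad\text{for almost every }t.
$$
\item[(ii)] If $s_1>\max(s,\min(3s+1,s+1))$, there is a real mean-zero $g\in H^s$ with $u(t)-e^{tL}g\notin H^{s_1}$ for almost every $t$.
\item[(iii)] For each pair $(s,s_1)$ in Theorem~\ref{thm:Airy}, the bound fails with any exponent smaller than $\theta$ and a constant uniform on bounded subsets of $H^s$.
\end{itemize}
\end{theorem}

{\bf Remark 3.} By (i), no Fourier multiplier applied to $g$ does better than $W(t)$, even if it depends on $g$ and $t$. By (ii), the exponent $3s+1$ found in \cite{ET} belongs to the equation and not only to the method. In particular there is no gain over the Airy evolution when $s\le-1/2$.

For $s>-3/4$ one still gains regularity with the explicit phase shift of \cite{Oh}.

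\begin{theorem}\label{thm:phase}
Let $s>-3/4$, $s_1\le\min(5s+3,s+1)$ and $(s,s_1)\ne(-\frac12,\frac12)$. For real mean-zero $g\in H^s$,
$$
\Big\|u(t)-\sum_{n\ne0}e^{it(n^3-\frac{2}{3n}|g_n|^2)}g_ne^{inx}\Big\|_{H^{s_1}}\le C(s,s_1,\|g\|_{H^s})\la t\ra.
$$
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $g$ is real and $|g_n|\le C_\eps\la n\ra^\eps$ for every $\eps>0$. Then $u(t)-e^{tL}g\in C^0_tH^{s_1}_x$ for every $s_1<1/2$.
\end{corollary}

{\bf Remark 4.} The corollary applies to every finite measure, and almost surely to white noise. If $g$ is a point mass and $t/2\pi$ is rational, then $e^{tL}g$ is a finite combination of point masses. Thus $u(t)$ is such a combination plus a function that lies in $L^p$ for all $p<\infty$.

{\bf Remark 5.} We do not claim that the exponent $5s+3$ is optimal. Also, unlike \cite{ET}, we use integrability, so our results do not cover KdV with an external potential.

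The proof runs as follows. Near its $n$th gap, Hill's operator reduces to a $2\times2$ matrix. The off-diagonal entry $b_n$ is an explicit power series in the potential, beginning with the $n$th Fourier coefficient. This reduction is due to Kappeler and Mityagin \cite{KMi}; see also \cite{DM,Po}. Our main point is that $b_n$ rotates with frequency $\omega_n$, up to a relative error $O(n^{-\min(2s+2,1)})$ uniform in time. To see this we average the Abel map over translations of the potential, which cancels the first order contribution of all the other gaps. For the frequencies we start from a formula of Kappeler and Molnar \cite{KM}, and obtain further cancellation from a diagonally dominant period matrix.

\subsection{Notation}
We write $f_n=\frac1{2\pi}\int_0^{2\pi}fe^{-inx}dx$ and $\la f\ra=f_0$ for functions, and $\la t\ra=1+|t|$ for numbers. The space of real mean-zero elements of $H^s$ is $H^s_0$. For these, and for sequences, $\|a\|_{H^s}=\||n|^sa_n\|_{\ell^2}$. The notation $A\les B$, or $A=O(B)$, means $|A|\le CB$, and $A\approx B$ means $A\les B\les A$. We use the standard product estimate
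\begin{equation}\label{prod}
\|vw\|_{H^c}\les\|v\|_{H^a}\|w\|_{H^b}\qquad\text{if } a,b\ge c,\quad a+b>0,\quad a+b-c>\tfrac12,
\end{equation}
for mean-zero $v,w$.

\section{Some Results on KdV and Hill's Operator}\label{sec:known}

The substitution $u(x,t)=\la g\ra-3q(x-2\la g\ra t,t)$ turns \eqref{kdv} into
\begin{equation}\label{q}
q_t=-q_{xxx}+6qq_x,\qquad\la q\ra=0,
\end{equation}
and it suffices to prove the theorems for $q$. The operator $L$ becomes $-\partial_x^3$, the quantity $\frac23|g_n|^2$ becomes $6|q_n(0)|^2$, and $\omega_n(g)=\omega_n(q(0))-2\la g\ra n$.

\begin{theorem}[\cite{Bou,KT,KVZ,KST}]\label{thm:wp}
For $s\ge-1$ and $T>0$, the solution map of \eqref{q} is continuous from $H^s_0$ to $C([-T,T];H^s_0)$. Moreover, $\sup_{t\in\R}\|q(t)\|_{H^s}$ is bounded on bounded sets of data.
\end{theorem}

The last statement is \cite[Theorem 1.1]{KVZ} for $s<1$ and \cite[Corollary 1.1]{KST} for $s\ge0$.

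For smooth $q$, let $\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\dots$ be the periodic and antiperiodic eigenvalues of $-\partial_x^2+q$. They are conserved by \eqref{q}. The eigenfunctions at $\lambda_m^\pm$ satisfy $f(x+2\pi)=(-1)^mf(x)$. Put $G_0=\{\lambda_0\}$ and
$$
G_m=[\lambda_m^-,\lambda_m^+],\qquad\gamma_m=\lambda_m^+-\lambda_m^-,\qquad\tau_m=\tfrac12(\lambda_m^++\lambda_m^-).
$$
We always parametrize $G_m$ by $\lambda=\tau_m-\frac{\gamma_m}2\cos\vartheta$.

We say that $q$ is \emph{finite-gap} if $S=\{m\ge1:\gamma_m>0\}$ is finite. In that case sums and products over gaps run over $S$. Let $e_m(\lambda)$ be the branch of $\sqrt{(\lambda-\lambda_m^-)(\lambda-\lambda_m^+)}$ which is analytic off $G_m$ and asymptotic to $\lambda$. With the principal square root, set
$$
y(\lambda)=\sqrt{\lambda-\lambda_0}\,\prod_je_j(\lambda),\qquad y_m=y/e_m.
$$
The following facts are classical; see \cite{Du,IM}, \cite[Chapter 1]{GH} and \cite{Ma}.

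\begin{theorem}\label{thm:fg}
Let $q(x,t)$ be a finite-gap solution of \eqref{q}.
\begin{itemize}
\item[(a)] The Dirichlet eigenvalues on $[x,x+2\pi]$ have the form $\mu_m=\tau_m-\frac{\gamma_m}2\cos\phi_m$, where $\phi_m(x,t)$ is smooth and real, $\phi_m(x+2\pi,t)=\phi_m(x,t)+2\pi m$, and
$$
\partial_x\phi_m=\frac{2y_m(\mu_m)}{\prod_{j\ne m}(\mu_m-\mu_j)}>0,\qquad\partial_t\phi_m=(2q+4\mu_m)\partial_x\phi_m.
$$
Moreover $q=\lambda_0+2\sum_m(\tau_m-\mu_m)$.
\item[(b)] For $n\in S$ and fixed $t$, the square of an eigenfunction at $\lambda_n^\pm$ is a constant multiple of $\prod_m(\lambda_n^\pm-\mu_m(x,t))$.
\item[(c)] The quasimomentum $k(\lambda)$ is analytic off $(-\infty,\lambda_0]\cup\bigcup_{m\in S}G_m$, vanishes at $\lambda_0$, and satisfies
$$
k'=\frac{\Pi}{2y},\qquad\Pi(\lambda)=\prod_m(\lambda-\dl_m),\qquad k=\lambda^{1/2}+O(|\lambda|^{-3/2})\ \text{ at infinity},
$$
for certain $\dl_m\in G_m$. On $G_m$ we have $k(\lambda\pm i0)=\frac m2\pm ih(\lambda)$, where $h\ge0$ and $h(\lambda_m^\pm)=0$.
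\end{itemize}
\end{theorem}

We recall how the frequencies arise. A polynomial $p$ with $\int_0^\pi(p/y_m)d\vartheta=0$ on $G_m$ has a zero in $G_m$. Hence for $n\in S$ there is a unique real polynomial $p_n$ of degree less than $|S|$ with
\begin{equation}\label{norm}
\frac1\pi\int_0^\pi\frac{p_n}{y_m}\,d\vartheta=\delta_{mn}\quad\text{on }G_m,\qquad m\in S,
\end{equation}
and $p_n=c\prod_{m\ne n}(\lambda-\sigma_m^n)$ with $\sigma_m^n\in G_m$. The functions
$$
B_{nm}(\phi)=\int_0^\phi\Big(\frac{p_n}{y_m}\big(\tau_m-\tfrac{\gamma_m}2\cos\vartheta\big)-\delta_{mn}\Big)d\vartheta
$$
are odd and $2\pi$-periodic. The Abel map is $\Theta_n=\phi_n+\sum_mB_{nm}(\phi_m)$.

For a polynomial $F$, the sum $\sum_mF(\mu_m)/\prod_{j\ne m}(\mu_m-\mu_j)$ is the coefficient of $\lambda^{-1}$ in the expansion of $F/\prod_j(\lambda-\mu_j)$ at infinity. Taking $F=p_n$, Theorem~\ref{thm:fg}(a) gives $\partial_x\Theta_n=2c$. Since $\Theta_n$ increases by $2\pi n$ over a period, $c=n/2$. Taking also $F=\lambda p_n$, we get
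\begin{equation}\label{abel}
\Theta_n(x,t)=\Theta_n(0,0)+nx+\omega_nt,\qquad\omega_n=2n\Big(\lambda_0+2\sum_m\tau_m-2\sum_{m\ne n}\sigma_m^n\Big).
\end{equation}
Up to normalization, $\Theta_n(0,t)$ is the $n$th angle variable of \cite{KP}, and $\omega_n$ is the $n$th KdV frequency.

\begin{theorem}[\cite{KP,KMT,KSeT}; see {\cite[Sections 1 and 2]{KM}}]\label{thm:bir}
For every $s\ge-1$, the Birkhoff map $\Phi$ is a homeomorphism from $H^s_0$ onto the space of complex sequences $(z_n)_{n\ge1}$ in $H^{s+1/2}$, and $\Phi(0)=0$. Finitely supported sequences correspond to finite-gap potentials, which are smooth. For these, $|z_n|^2$ is a fixed positive multiple of $\int_{G_n}h\,d\lambda$. Each $\omega_n$ extends continuously to $H^{-1}_0$.
\end{theorem}

In particular, for each $n$, the finite-gap potentials with $n\in S$ are dense in $H^s_0$.

\section{Proofs of Theorems~\ref{thm:W}, \ref{thm:Airy} and \ref{thm:phase}}\label{sec:main}

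For $s=-1$, Theorem~\ref{thm:W} follows from Theorem~\ref{thm:wp}. From now on $s>-1$ and
$$
\nu=\min(s+1,\tfrac12).
$$
We work in a ball $\cU=\{q\in H^s_0:\|q\|_{H^s}\le M\}$. By Theorem~\ref{thm:wp}, we can choose $M$ so that $\cU$ contains the orbits of all data within distance one of $q(0)$. Implicit constants depend only on $s$, $s_1$ and $M$. So does the threshold $N$, which we increase finitely many times.

For $n\ge1$ let $J=\Z\setminus\{0,n\}$ and $d_j=|j||n-j|$, and define
$$
X_n(q)^2=\sum_{j\in J}\frac{|q_j|^2}{d_j}=\sum_{j\in J}\frac{|q_{n-j}|^2}{d_j},\qquad T_n(q)^2=\sum_{j,l\in J}\frac{|q_{j-l}|^2}{d_jd_l}.
$$
The inequality $d_j\ge\frac n2\min(|j|,|n-j|)$ and partial fractions give
\begin{equation}\label{d}
d_j\ge\frac n2,\qquad\sum_{j\in J}d_j^{-2}\les n^{-2},\qquad\sum_{j\in J}d_j^{-1}\les\frac{\log2n}n.
\end{equation}

\begin{lemma}\label{lem:XT}
For $0\le\beta\le1$,
$$
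X_n(q)\les n^{\frac12-\beta}\|q\|_{H^{\beta-1}},\qquad T_n(q)\les n^{-\beta}\|q\|_{H^{\beta-1}}.
$$
If $-1<s<-1/4$, then also $\|(X_n(q)^2)_{n\ge1}\|_{H^{2s+1}}\les\|q\|_{H^s}^2$.
\end{lemma}

\begin{proof}
The first bound follows from $|j|^{1-2\beta}/|n-j|\les n^{1-2\beta}$, which one checks separately for $|j|\le n/2$, $n/2<|j|\le2n$ and $|j|>2n$.

For the second we claim that $\sum_j(d_jd_{j+m})^{-1}\les(n^2+m^2)^{-1}$. If $|m|\le4n$, use Cauchy--Schwarz and \eqref{d}. If $|m|>4n$, one of $d_j,d_{j+m}$ is at least $m^2/8$, and we sum the reciprocal of the other. Hence $T_n^2\les\sum_m|q_m|^2/(n^2+m^2)$, which gives the bound.

By Minkowski's inequality, the last statement reduces to
$$
\sum_{n\ge1,\ n\ne j}\frac{n^{4s+2}}{(n-j)^2}\les|j|^{4s+2}.
$$
This is clear for the terms with $|j|/2\le n\le2|j|$. The terms with $n>2|j|$ contribute $O(|j|^{4s+1})$, as $4s<-1$. For $n<|j|/2$, use $n^{4s+2}\le|j|^{4s+4}n^{-2}$.
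\end{proof}

For complex $|z|\le n/4$ we have $|z+j(n-j)|\ge d_j/2$. For $p\ge1$ define
\begin{align*}
b_n^{(p)}(q,z)&=\sum_{j_1,\dots,j_p\in J}\frac{q_{n-j_1}q_{j_1-j_2}\cdots q_{j_{p-1}-j_p}q_{j_p}}{\prod_{i=1}^p(z+j_i(n-j_i))},\\
\cN_n^{(p)}(q)&=2^p\sum_{j_1,\dots,j_p\in J}\frac{|q_{n-j_1}q_{j_1-j_2}\cdots q_{j_{p-1}-j_p}q_{j_p}|}{d_{j_1}\cdots d_{j_p}}.
\end{align*}
The number $T_n$ is the Hilbert--Schmidt norm of the matrix $|q_{j-l}|/\sqrt{d_jd_l}$. Therefore
\begin{equation}\label{XT}
|b_n^{(p)}(q,z)|\le\cN^{(p)}_n(q)\le2^pX_n^2T_n^{p-1}.
\end{equation}
If the $p+1$ factors are different real potentials, the same bound holds with $X_n$ of the two outer ones and $T_n$ of the inner ones.

Choose $N$ so that $T_n\le1/4$ on $\cU$ for $n\ge N$. For such $n$ put
$$
b_n(q,z)=q_n+\sum_{p\ge1}b_n^{(p)}(q,z),\qquad\cN_n=\sum_{p\ge1}\cN_n^{(p)},\qquad\cN_n'=\sum_{p\ge2}\cN_n^{(p)},
$$
and write $b_n(q)=b_n(q,0)$. The series converge uniformly, so $b_n$ and $\cN_n$ are continuous on $\cU$. Norms of these sequences are taken over $n\ge N$.

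\begin{lemma}\label{lem:N}
The following hold on $\cU$.
\begin{itemize}
\item[(a)] $\cN_n^{(1)}\les n^{-\nu}$, \ $\cN_n\les n^{1-3\nu}$, \ and \ $\sum_{p\ge3}\cN_n^{(p)}\les n^{1-4\nu}$.
\item[(b)] If $s\le-1/2$, then $\|\cN'\|_{H^{3s+2}}\les1$. If $s>-1/2$, then $\|\cN'\|_{H^{s+1+\eps}}\les1$ for some $\eps=\eps(s)>0$.
\item[(c)] If $s_1$ is admissible, then $\|\cN\|_{H^{s_1}}\les1$, and the tails of this norm tend to zero uniformly on compact subsets of $\cU$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v_j=|q_j|/|j|$ and $v_0=0$, so that $\cN^{(1)}=2v*v$. One of $|j|,|n-j|$ is at least $n/2$, whence $\cN_n^{(1)}\les n^{-\nu}\|v\|_{H^\nu}\|v\|_{\ell^2}$. The rest of (a) follows from \eqref{XT}, Lemma~\ref{lem:XT} with $\beta=\nu$, and $-\nu\le1-3\nu$.

If $s<-1/4$, then
\begin{equation}\label{Np}
\cN_n'\les X_n^2T_n\les n^{-s-1}X_n^2,
\end{equation}
which is bounded in $H^{3s+2}$ by Lemma~\ref{lem:XT}. This proves (b) for $s\le-1/2$. For $-1/2<s<0$, apply the same bound with $s'=\min(s,-3/10)$ in place of $s$, and note that $3s'+2>s+1$.

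Now let $s\ge0$. The $p+1$ frequencies in each term of $\cN_n^{(p)}$ add up to $n$, so one of them is at least $n/(p+1)$ in modulus. Move the weight $n^s$ to that factor and use the multilinear form of \eqref{XT} with $\beta=1$. This gives
$$
n^s\cN^{(p)}_n\le(p+1)^{s+1}(CM)^{p+1}n^{-p}.
$$
Hence $\cN_n'\les n^{-s-2}$ if $N$ is large, and (b) follows.

By \eqref{prod}, $q\mapsto\cN^{(1)}(q)$ is bounded on $\cU$ and continuous into $H^{s_1}$ for admissible $s_1$. With (b), this gives the bound in (c). Continuity gives uniformly small tails for $\cN^{(1)}$ on compact sets. For $\cN'$, the tails are uniformly small by (b) if $s>-1/2$. If $s\le-1/2$, use \eqref{Np} and the fact that $q\mapsto(X_n(q)^2)_n$, being a bounded quadratic map of $(|q_j|)$, is continuous into $H^{2s+1}$.
\end{proof}

The theorems rest on the next two propositions, which we prove in Sections~\ref{sec:rot} and \ref{sec:freq}.

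\begin{prop}\label{prop:rot}
For $n\ge N$ and all $t\in\R$,
$$
|b_n(q(t))-e^{i\omega_nt}b_n(q(0))|\les n^{-2\nu}|q_n(0)|+n^{-\nu}\big(\cN_n(q(0))+\cN_n(q(t))\big).
$$
\end{prop}

\begin{prop}\label{prop:freq}
For all $n\ge1$,
\begin{align}
\omega_n&=n^3+O(n^{-\min(2s+1,3)}),\label{F1}\\
\omega_n&=n^3-\frac{6|q_n(0)|^2}n+O(n^{1-4\nu}).\label{F2}
\end{align}
\end{prop}

For comparison, the error term in \cite{KM}, where the action takes the place of $|q_n|^2/n$, is $o(n^{-3s-2})$ for $s<-1/3$ and $O(n^{-1})$ for $s\ge-1/3$.

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Since $|b_n(q)-q_n|\le\cN_n(q)$, Proposition~\ref{prop:rot} gives
$$
|q_n(t)-e^{i\omega_nt}q_n(0)|\les n^{-2\nu}|q_n(0)|+\cN_n(q(0))+\cN_n(q(t)),\qquad n\ge N.
$$
As $s+2\nu=\min(3s+2,s+1)$, the right side is bounded in $H^{s_1}$ by Lemma~\ref{lem:N}(c). The modes $1\le n<N$ are bounded because $q(t)\in\cU$, and the negative modes follow by conjugation. On a compact time interval, $q(t)$ ranges over a compact subset of $\cU$. So the tails are uniformly small there. Each coefficient is continuous in $t$, and continuity in $H^{s_1}$ follows.
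\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:Airy} and \ref{thm:phase} and of Corollary~\ref{cor}]
In both theorems $s_1$ is admissible, so it remains to compare phases. In Theorem~\ref{thm:Airy} we have $0\le\theta\le1$, and \eqref{F1} gives
$$
|e^{i\omega_nt}-e^{in^3t}|\les|t(\omega_n-n^3)|^\theta\les|t|^\theta n^{s-s_1}.
$$
This proves the bound, and continuity follows by dominated convergence. Theorem~\ref{thm:phase} follows in the same way from \eqref{F2}, because $s+4\nu-1=\min(5s+3,s+1)$.

For the corollary take $s=-\frac12-\eps$ with $\eps$ small. Theorem~\ref{thm:W} applies with $s_1=\frac12-3\eps$. By \eqref{F2}, $(\omega_n-n^3)q_n(0)=O(n^{-1+5\eps})$, which belongs to $H^{\frac12-6\eps}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:rot}}\label{sec:rot}

We begin with the eigenfunctions at the ends of a high gap. Write $z^\pm=\lambda_n^\pm-n^2/4$.

\begin{lemma}\label{lem:LS}
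Let $q\in\cU$ be smooth and $n\ge N$. Then $|z^\pm|\les n^{1-\nu}$, and there is $\alpha\in\R$ with
\begin{equation}\label{b}
b_n(q,z^-)=\frac{\gamma_n}2e^{i\alpha}\big(1+O(n^{-2\nu})\big).
\end{equation}
Moreover, there are real eigenfunctions at $\lambda_n^\pm$ of the form
\begin{equation}\label{f}
f^+=\cos\frac{nx+\alpha}2+\rho^+,\qquad f^-=\sin\frac{nx+\alpha}2+\rho^-+O(n^{-2\nu}),
\end{equation}
where $\la\rho^\pm e^{-inx/2}\ra=0$, $\|\rho^\pm\|_{L^2}\les n^{-\nu}$ and $\|\rho^\pm\|_{L^\infty}\les n^{-\nu}\sqrt{\log n}$.
\end{lemma}

\begin{proof}
Let $f=\sum_jf_je^{i(j-n/2)x}$ be a real eigenfunction with eigenvalue $n^2/4+z$, where $|z|\le n/4$. Then $f_0=\overline{f_n}$ and
\begin{equation}\label{eig}
(z+j(n-j))f_j=\sum_lq_{j-l}f_l.
\end{equation}
Regard the equations with $j\in J$ as a linear system for $(\sqrt{d_j}f_j)_{j\in J}\in\ell^2$. Since $2T_n\le1/2$, it is solved by a Neumann series, and
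$$
\|\sqrt{d_j}f_j\|_{\ell^2(J)}\les X_n|f_n|.
$$
In particular $f_n\ne0$. Normalize so that $f_n=\frac12e^{i\alpha/2}$. Then $f=\cos\frac{nx+\alpha}2+\rho$, where $\rho$ collects the modes in $J$. It has the stated properties by \eqref{d} and $X_n\les n^{1/2-\nu}$.

Substituting the series into the equation $j=n$ of \eqref{eig} gives
\begin{equation}\label{red}
z-a_n(q,z)=e^{-i\alpha}b_n(q,z).
\end{equation}
Here $a_n$ is the series for $b_n-q_n$ with the last factor $q_{j_p}$ replaced by $q_{j_p-n}$. Both $a_n$ and $b_n-q_n$ are analytic in $|z|<n/4$ and are $O(X_n^2)=O(n^{1-2\nu})$. By Cauchy's estimate, their derivatives are $O(n^{-2\nu})$ for $|z|\le n/8$.

As $|q_n|\les n^{1-\nu}$, \eqref{red} forces $|z|\les n^{1-\nu}$, and hence $|z|<n/8$ if $N$ is large. This applies to all the potentials $rq$, $0\le r\le1$. The eigenvalues $\lambda_n^\pm(rq)$ are continuous in $r$ and equal $n^2/4$ at $r=0$. So they cannot leave the window $|z|<n/8$, and $|z^\pm|\les n^{1-\nu}$.

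Choose orthogonal real eigenfunctions $f^\pm$, with phases $\alpha^\pm$. Then
$$
0=\la f^+f^-\ra=\tfrac12\cos\tfrac{\alpha^+-\alpha^-}2+O(n^{-2\nu}).
$$
After changing the sign of $f^-$ if necessary, $\alpha^-=\alpha^+-\pi+O(n^{-2\nu})$ modulo $4\pi$. This gives \eqref{f} with $\alpha=\alpha^+$. Subtracting the two instances of \eqref{red} and using the derivative bounds, we obtain
$$
\gamma_n\big(1+O(n^{-2\nu})\big)=(e^{-i\alpha^+}-e^{-i\alpha^-})\,b_n(q,z^-),
$$
which is \eqref{b}.
\end{proof}

Since $|b_n(q,z)-q_n|\le\cN_n(q)$ for $|z|\le n/4$, the lemma and Cauchy's estimate give
\begin{equation}\label{gam}
\gamma_n\les|q_n|+\cN_n(q),\qquad|b_n(q,z^-)-b_n(q)|\les n^{-\nu}\cN_n(q).
\end{equation}

\begin{lemma}\label{lem:geom}
Let $q\in\cU$ be smooth. Then $\|\gamma\|_{H^s}\les1$, and for distinct $m,j\ge0$, $\lambda\in G_m$ and $\lambda'\in G_j$,
$$
\lambda=\frac{m^2}4+O(\la m\ra^{1-\nu}),\qquad|\lambda-\lambda'|\approx|m^2-j^2|.
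$$
\end{lemma}

\begin{proof}
Let $w$ be the mean-zero primitive of $q$, so that $\|w\|_{L^2}\les1$. For real periodic $f$,
$$
\Big|\int qf^2\Big|=2\Big|\int wff'\Big|\le C\|f\|_{L^\infty}\|f'\|_{L^2}\le\|f'\|_{L^2}^2+C'\|f\|_{L^2}^2.
$$
Thus $\lambda_0\ge-C'$, and the gaps of index less than $N$ lie in a fixed bounded interval. Together with Lemma~\ref{lem:LS}, \eqref{gam} and Lemma~\ref{lem:N}(c), this proves the first two claims. They imply the upper bound for $|\lambda-\lambda'|$, and also the lower bound when $\max(m,j)$ is large.

It remains to bound from below the lengths of the bands in a bounded interval. With $F=f'-wf$, the eigenvalue equation reads
$$
f'=wf+F,\qquad F'=-(\lambda+w^2)f-wF.
$$
The coefficients are bounded in $L^1$ for bounded complex $\lambda$. By Gronwall's inequality the discriminant is bounded on bounded sets, and by Cauchy's estimate so is its derivative. The discriminant varies by $4$ across each band, so the bands have length $\gtrsim1$.
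\end{proof}

Now let $q\in\cU$ be finite-gap. Put $\xi_m=\gamma_m/m$, so that $\|m^\nu\xi_m\|_{\ell^2}\les1$. For $0\le\beta\le1$ we have
$$
\sum_{j\ne m}\frac{j^{-\beta}|a_j|}{|m-j|}\les m^{-\beta}\|a\|_{\ell^2}.
$$
This follows from Cauchy--Schwarz, after using $j^{-\beta}\le m^{1-\beta}/j$ when $j<m/2$. Hence
\begin{equation}\label{sum}
\sum_{j\ne m}\frac{\xi_j}{|m-j|}\les m^{-\nu},\qquad\sum_{j\ne m}\frac{j^{-\nu}\xi_j}{|m-j|}\les m^{-2\nu}.
\end{equation}
By Lemma~\ref{lem:geom}, on $G_m$ we also have
\begin{equation}\label{root}
2\sqrt{\lambda-\lambda_0}=m\,e^{O(m^{-1-\nu})},\qquad\partial_\lambda\log\sqrt{\lambda-\lambda_0}=O(m^{-2}).
\end{equation}

\begin{lemma}\label{lem:U}
Let $U(\lambda)=\prod_j(\lambda-\kappa_j)/e_j(\lambda)$, where $\kappa_j\in G_j$ and $j$ runs over a subset of $S\setminus\{m\}$. On $G_m$ we have $U>0$ and
$$
|\log U|\les m^{-\nu},\qquad|\partial_\lambda\log U|\les m^{-1-\nu}.
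$$
If $|\kappa_j-\tau_j|\les\gamma_j\xi_j$ for all $j$, then $|\log U|\les m^{-2\nu}$.
\end{lemma}

\begin{proof}
Let $D=|m^2-j^2|$ and note that $\gamma_j/D\le\xi_j/|m-j|\les1$. By Lemma~\ref{lem:geom}, the logarithm of the $j$th factor is
$$
\log\frac{\lambda-\kappa_j}{\lambda-\tau_j}+\frac12\log\Big(1+\frac{\gamma_j^2}{4e_j^2}\Big)=O\Big(\frac{|\kappa_j-\tau_j|}D+\frac{\gamma_j^2}{D^2}\Big).
$$
Its derivative is
$$
\frac1{\lambda-\kappa_j}-\frac1{2(\lambda-\lambda_j^-)}-\frac1{2(\lambda-\lambda_j^+)}=O\Big(\frac{\gamma_j}{D^2}\Big).
$$
Now sum over $j$, using \eqref{sum}, $D\ge m$ and $\xi_j\les j^{-\nu}$.
\end{proof}

Taking $\kappa_j=\mu_j$ in Theorem~\ref{thm:fg}(a), we find
\begin{equation}\label{phi}
\partial_x\phi_m=m\big(1+O(m^{-\nu})\big).
\end{equation}

We shall use the following observation twice. Suppose that $\chi$ does not vanish on $G_m$ and that $|\partial_\lambda\log|\chi||\le\eta\les1/\gamma_m$. Then $\chi=\chi(\tau_m)(1+O(\eta\gamma_m))$ on $G_m$. Since $\int_0^\pi\cos\vartheta\,d\vartheta=0$, it follows that
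\begin{equation}\label{obs}
\int_0^\pi(\lambda-\kappa)\chi\,d\vartheta=0\quad\Longrightarrow\quad|\kappa-\tau_m|\les\eta\gamma_m^2.
\end{equation}

\begin{lemma}\label{lem:B}
For distinct $m,n\in S$,
$$
|\sigma_m^n-\tau_m|\les\gamma_m\xi_m,\qquad\|B_{nm}\|_{L^\infty}\les\frac{\xi_m}{|n-m|}.
$$
For $n\in S$, $\|B_{nn}\|_{L^\infty}\les n^{-2\nu}$.
\end{lemma}

\begin{proof}
On $G_m$ write $p_n/y_m=(\lambda-\sigma_m^n)\chi$, where
$$
\chi=\frac n{2\sqrt{\lambda-\lambda_0}\,e_n(\lambda)}\prod_{j\ne m,n}\frac{\lambda-\sigma_j^n}{e_j(\lambda)}.
$$
By Lemmas~\ref{lem:geom} and \ref{lem:U} and \eqref{root}, $|\chi|\approx n/(m|n^2-m^2|)$ and $|\partial_\lambda\log|\chi||\les1/m$. The first bound now follows from \eqref{norm} and \eqref{obs}, and the second from $|\lambda-\sigma_m^n|\le\gamma_m$. With the first bound in hand, the last part of Lemma~\ref{lem:U} and \eqref{root} give $p_n/y_n=1+O(n^{-2\nu})$ on $G_n$. This proves the bound for $B_{nn}$.
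\end{proof}

We can now prove Proposition~\ref{prop:rot}. By Theorems~\ref{thm:wp} and \ref{thm:bir} and the continuity of $b_n$ and $\cN_n$, we may assume that $q$ is finite-gap with $n\in S$. Fix $t$. We compute $\la\phi_n-nx\ra$ in two ways.

The first uses the Abel map. Since $B_{nm}$ has mean zero and $\phi_m$ runs through $m$ full periods, $\la B_{nm}(\phi_m)\partial_x\phi_m\ra=0$. For $m\ne n$, \eqref{phi} and Lemma~\ref{lem:B} therefore give
$$
|\la B_{nm}(\phi_m)\ra|=\Big|\Big\la B_{nm}(\phi_m)\Big(1-\frac{\partial_x\phi_m}m\Big)\Big\ra\Big|\les\frac{m^{-\nu}\xi_m}{|n-m|}.
$$
Averaging \eqref{abel} in $x$ and using \eqref{sum} and the bound for $B_{nn}$, we obtain
\begin{equation}\label{av1}
\la\phi_n-nx\ra=\Theta_n(0,0)+\omega_nt+O(n^{-2\nu}).
\end{equation}

The second uses the eigenfunctions \eqref{f} of $q(t)$. Let
$$
U^\pm(x)=\prod_{j\ne n}\frac{\lambda_n^\pm-\mu_j(x,t)}{e_j(\lambda_n^\pm)}.
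$$
By Lemma~\ref{lem:U} and $\gamma_n\les n^{1-\nu}$, we have $U^\pm=1+O(n^{-\nu})$ and $U^+/U^-=1+O(n^{-2\nu})$. Note that
$$
\lambda_n^+-\mu_n=\gamma_n\cos^2(\phi_n/2),\qquad\mu_n-\lambda_n^-=\gamma_n\sin^2(\phi_n/2).
$$
Since $f^\pm$ are smooth and $\partial_x\phi_n>0$, Theorem~\ref{thm:fg}(b) gives real constants $c_\pm$ with
$$
f^+=c_+\sqrt{U^+}\cos(\phi_n/2),\qquad f^-=c_-\sqrt{U^-}\sin(\phi_n/2).
$$
By \eqref{phi}, $\la\cos\phi_n\ra=\la(1-\partial_x\phi_n/n)\cos\phi_n\ra=O(n^{-\nu})$. By \eqref{f}, $\la(f^\pm)^2\ra=\frac12+O(n^{-2\nu})$. Hence $|c_\pm|=1+O(n^{-\nu})$. Also $f^++if^-$ is uniformly close to $e^{i(nx+\alpha)/2}$, so it winds in the same direction as $e^{i\phi_n/2}$. Thus $c:=c_+/c_-$ is positive, and $c=1+O(n^{-\nu})$.

It follows that
$$
c_+\sqrt{U^+}\,e^{i\phi_n/2}=f^++ic\sqrt{U^+/U^-}\,f^-=e^{i(nx+\alpha)/2}(1+r),
$$
where
$$
r=e^{-i(nx+\alpha)/2}\Big(\rho^++ic\rho^-+i(c-1)\sin\frac{nx+\alpha}2\Big)+O(n^{-2\nu}).
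$$
We have $\|r\|_{L^\infty}\le1/2$ for large $N$, and $\|r\|_{L^2}\les n^{-\nu}$. Moreover $\la r\ra=\frac{c-1}2+O(n^{-2\nu})$, and the main term here is real. Therefore $\la\operatorname{Im}\log(1+r)\ra=O(n^{-2\nu})$. The function $\phi_n-nx-\alpha-2\operatorname{Im}\log(1+r)$ is continuous with values in $2\pi\Z$, hence constant. We conclude that
\begin{equation}\label{av2}
\la\phi_n-nx\ra=\alpha+O(n^{-2\nu})\pmod{2\pi}.
\end{equation}

Combining \eqref{b}, \eqref{av1} and \eqref{av2}, we get
$$
b_n(q(t),z^-)=\frac{\gamma_n}2e^{i\Theta_n(0,0)}e^{i\omega_nt}\big(1+O(n^{-2\nu})\big)
$$
uniformly in $t$. The numbers $\gamma_n$ and $z^-$ do not depend on $t$. Comparing with $t=0$ and using \eqref{gam} proves the proposition. \qed

\section{Proof of Proposition~\ref{prop:freq}}\label{sec:freq}

By density we again assume that $q=q(0)$ is finite-gap with $n\in S$. We shall use the inequality
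\begin{equation}\label{el}
\frac{m^{1-\beta}}{|n^2-m^2|}\les n^{-\beta},\qquad m\ne n,\quad0\le\beta\le2,
\end{equation}
which one checks separately for $m\le n/2$ and $m>n/2$.

We first describe $h$. On the upper side of $G_m$ we have $e_m=i\frac{\gamma_m}2\sin\vartheta$. So Theorem~\ref{thm:fg}(c) gives
\begin{equation}\label{dh}
\frac{dh}{d\vartheta}=-\frac\Pi{2y_m}=(\dl_m-\lambda)\psi_m,\qquad\psi_m=\frac1{2\sqrt{\lambda-\lambda_0}}\prod_{j\ne m}\frac{\lambda-\dl_j}{e_j(\lambda)}.
\end{equation}
By Lemma~\ref{lem:U} and \eqref{root}, $|\partial_\lambda\log\psi_m|\les m^{-1-\nu}$. Since $h$ vanishes at both ends of $G_m$, \eqref{obs} gives $|\dl_m-\tau_m|\les\gamma_m\xi_mm^{-\nu}$. Hence the last part of Lemma~\ref{lem:U} applies, and on $G_m$
\begin{equation}\label{h}
\begin{gathered}
\psi_m=\psi_m(\tau_m)\big(1+O(\xi_mm^{-\nu})\big),\qquad m\psi_m(\tau_m)=e^{O(m^{-2\nu})},\\
h=\tfrac12\gamma_m\psi_m(\tau_m)\big(\sin\vartheta+O(\xi_mm^{-\nu})\big).
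\end{gathered}
\end{equation}
In particular $h\les\xi_m$. An integration by parts also gives
\begin{equation}\label{act}
\int_{G_m}h\,d\lambda=\int_0^\pi(\lambda-\dl_m)^2\psi_m\,d\vartheta\approx\frac{\gamma_m^2}m.
\end{equation}

Next we derive the formula of \cite{KM} in our normalization. Both $k$ and $y$ change sign across $(-\infty,\lambda_0)$, so $k^3p_n/y$ is analytic off the gaps. By \eqref{abel} and the expansion of $k$, its coefficient of $\lambda^{-1}$ at infinity is $\omega_n/8$. The mean of the two boundary values of $k^3$ on $G_m$ is $\frac{m^3}8-\frac32mh^2$. Shrinking a large circle onto the gaps and using \eqref{norm}, we obtain
\begin{equation}\label{KM}
\omega_n=n^3-12\sum_m\frac m\pi\int_0^\pi h^2\frac{p_n}{y_m}\,d\vartheta.
\end{equation}

Expand in partial fractions:
$$
\frac{p_n}\Pi=\frac n2\sum_j\frac{c_j}{\lambda-\dl_j},\qquad\sum_jc_j=1.
$$
By \eqref{dh}, $(p_n/y_m)\,d\vartheta=n\sum_jc_j\,dh/(\dl_j-\lambda)$. Define matrices indexed by $S$:
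$$
K_{mj}=\frac m\pi\int_{G_m}\frac{dh}{\dl_j-\lambda},\qquad Q_{mj}=\frac m\pi\int_{G_m}\frac{h^2\,dh}{\dl_j-\lambda}.
$$
Let $\mathbf e_n$ be the $n$th coordinate vector. Then \eqref{norm} and \eqref{KM} become
\begin{equation}\label{lin}
Kc=\mathbf e_n,\qquad\omega_n=n^3-12n\sum_j\Lambda_jc_j,\qquad\text{where }\ \Lambda_j=\sum_mQ_{mj}.
\end{equation}

For $j\ne m$, integration by parts gives
$$
K_{mj}=-\frac m\pi\int_{G_m}\frac{h\,d\lambda}{(\dl_j-\lambda)^2},\qquad Q_{mj}=-\frac m{3\pi}\int_{G_m}\frac{h^3\,d\lambda}{(\dl_j-\lambda)^2}.
$$
Thus these entries are negative, and by \eqref{act} and Lemma~\ref{lem:geom},
\begin{equation}\label{off}
|K_{mj}|\approx\frac{\gamma_m^2}{(m^2-j^2)^2},\qquad|Q_{mj}|\le\tfrac13\max_{G_m}h^2\cdot|K_{mj}|\les\xi_m^2|K_{mj}|.
\end{equation}
On the diagonal, \eqref{dh} and \eqref{h} give
\begin{equation}\label{diag}
K_{mm}=\frac m\pi\int_0^\pi\psi_m\,d\vartheta,\qquad Q_{mm}=\frac m\pi\int_0^\pi h^2\psi_m\,d\vartheta=\xi_m^2\big(\tfrac18+O(m^{-2\nu})\big).
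\end{equation}

Let $\Gamma_j=\sum_{m\ne j}|K_{mj}|$. We use $\|\gamma\|_{H^s}\les1$ and the square of \eqref{el}, first with $\beta=\min(s+1,2)$ and then with $\beta=2\nu$. This yields
\begin{equation}\label{Lam}
\Gamma_j\les j^{-\min(2s+2,4)},\qquad\Lambda_j=\frac{\xi_j^2}8+O(j^{-4\nu}),\qquad|\Lambda_j|\les\xi_j^2+\Gamma_j\les j^{-2\nu}.
\end{equation}

The first identity in \eqref{lin} holds for every $n\in S$. So $K$ is invertible, and each column of $K^{-1}$ sums to one. Then each column of $K$ sums to one as well, that is, $K_{jj}=1+\Gamma_j$. Consequently
$$
\|Kv\|_{\ell^1}\ge\sum_j(K_{jj}-\Gamma_j)|v_j|=\|v\|_{\ell^1}
$$
for every vector $v$. Taking $v=c-\mathbf e_n$ gives
\begin{equation}\label{l1}
\|c-\mathbf e_n\|_{\ell^1}\le\|\mathbf e_n-K\mathbf e_n\|_{\ell^1}=2\Gamma_n.
\end{equation}
By \eqref{lin}, \eqref{Lam} and \eqref{l1}, $|\omega_n-n^3|\les n(\xi_n^2+\Gamma_n)$. This proves \eqref{F1}.

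For \eqref{F2} we need a pointwise bound on $c_j$. For $j\ne n$,
$$
c_j=\frac{\dl_j-\sigma_j^n}{\dl_j-\dl_n}\prod_{l\ne j,n}\frac{\dl_j-\sigma_l^n}{\dl_j-\dl_l}=O\Big(\frac{j\xi_j^2}{|n^2-j^2|}\Big),
$$
by Lemmas~\ref{lem:U} and \ref{lem:B} and the bound on $\dl_j-\tau_j$. Hence \eqref{el} with $\beta=4\nu$ gives
$$
\sum_{j\ne n}|\Lambda_jc_j|\les\sum_{j\ne n}\frac{j^{1-4\nu}}{|n^2-j^2|}(j^\nu\xi_j)^2\les n^{-4\nu}.
$$
By \eqref{Lam} and \eqref{l1}, $\Lambda_nc_n=\xi_n^2/8+O(n^{-4\nu})$. Therefore
$$
\omega_n=n^3-\frac{3\gamma_n^2}{2n}+O(n^{1-4\nu}).
$$
For $n\ge N$, \eqref{b} and Lemma~\ref{lem:N}(a) give $\gamma_n=2|q_n|+O(n^{1-3\nu})$, and both $\gamma_n$ and $|q_n|$ are $O(n^{1-\nu})$. So $\gamma_n^2=4|q_n|^2+O(n^{2-4\nu})$, which is trivially true for $n<N$ as well. This proves \eqref{F2}. \qed

\section{Proof of Theorem~\ref{thm:sharp}}

We use the following fact. If $|\Omega_j|\to\infty$, then
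\begin{equation}\label{RL}
\text{the set of $t$ for which $e^{i\Omega_jt}$ converges has measure zero.}
\end{equation}
Indeed, if the limit $F$ exists on a bounded measurable set $E$, then $|E|=\lim\int_Ee^{i\Omega_jt}\,\overline F\,dt=0$ by the Riemann--Lebesgue lemma.

In (i) and (ii), the case $s=-1$ follows from the examples for $s$ slightly larger than $-1$. So we keep the assumption $s>-1$. The first two nonlinear terms of $b_n(q)$ are
$$
\cB_n(q)=\sum_{k_1+k_2=n}\frac{q_{k_1}q_{k_2}}{k_1k_2},\qquad\cC_n(q)=\sum_{k_1+k_2+k_3=n}\frac{q_{k_1}q_{k_2}q_{k_3}}{k_1k_3(k_1+k_2)(k_2+k_3)},
$$
where terms with vanishing denominator are omitted. We write $\cB(\cdot,\cdot)$ for the bilinear form of $\cB$. Given a sequence $n_j$, we put $A_j=n_j^{-s}/j$. The letter $\eps$ denotes a small positive number depending on $s$.

\subsection{Proof of (i)}
If $s\ge-1/2$, $n\ge N$ and $q_n(0)=0$, then Proposition~\ref{prop:rot} and Lemma~\ref{lem:N} give
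\begin{equation}\label{quad}
q_n(t)=e^{i\omega_nt}\cB_n(q(0))-\cB_n(q(t))+E_n(t).
\end{equation}
Here $E(t)$ is bounded in $H^{s+1+\eps}$ if $s>-1/2$, and in $H^{1/2}$ if $s=-1/2$.

\smallskip
{\it The case $s>-1/2$.} Let $n_j=10^j$ and
$$
q(0)=2\cos x+2\sum_{j\ge1}A_j\cos n_jx,\qquad n=n_j+1.
$$
Write $q(t)=v+r$ with $v=W(t)q(0)$. By Theorem~\ref{thm:W}, $r$ is bounded in $H^{s+1}$, so $\cB_n(r,r)=O(n^{-s-2})$ by \eqref{prod}. Every frequency $k\ne n_j$ of $v$ satisfies $|n-k|\ge n/2$, and $\sum_k|v_k|/|k|<\infty$. Hence
$$
\cB_n(v,r)=\frac{v_{n_j}r_1}{n_j}+O(n^{-s-2}),\qquad\cB_n(v,v)=\frac{2v_{n_j}v_1}{n_j}.
$$
Now \eqref{quad} gives
$$
q_n(t)=\frac{2A_j}{n_j}\big(e^{i\omega_nt}-q_1(t)e^{i\omega_{n_j}t}\big)+O(n^{-s-1-\eps}).
$$
If the series in (i) converges at time $t$ with $s_1>s+1$, then $e^{i(\omega_{n_j+1}-\omega_{n_j})t}\to q_1(t)$. By \eqref{F1}, $\omega_{n_j+1}-\omega_{n_j}\to\infty$, so \eqref{RL} applies.

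\smallskip
{\it The case $s=-1/2$.} It suffices to take $s_1=1/2$. Let $q_k(0)=ikw_k$, where
$$
w_k=|k|^{-1}\log^{-2/3}(2+|k|)\quad\text{for odd }k,\qquad w_k=0\quad\text{for even }k.
$$
Then $q(0)\in H^{-1/2}_0$. For large even $n$,
$$
|\cB_n(q(0))|=(w*w)_n\gtrsim n^{-1}\log^{-1/3}n,
$$
and this sequence is not in $H^{1/2}$. By \eqref{quad}, it is enough to show that $\cB(q(t))\in H^{1/2}$ for almost every $t$.

By Corollary~\ref{cor}, $q(t)=v(t)+r(t)$ with $v(t)=e^{-t\partial_x^3}q(0)$ and $r(t)\in L^2$. The terms involving $r$ lie in $H^{1/2}$ by \eqref{prod}. For $n\ne0$, the integers $k^3+(n-k)^3$ take each value at most twice. Therefore
$$
\int_0^{2\pi}\|\cB(v(t))\|_{H^{1/2}}^2\,dt\les\sum_{n,k}|n|\,w_k^2w_{n-k}^2\les\|w\|_{H^{1/2}}^2\|w\|_{\ell^2}^2<\infty.
$$
As $v$ is $2\pi$-periodic in time, the claim follows.

\smallskip
{\it The case $-1<s<-1/2$.} Here $\nu=s+1<1/2$ and $1-3\nu=-3s-2$. If $n\ge N$ and $q_n(0)=0$, then Proposition~\ref{prop:rot} and Lemma~\ref{lem:N}(a) give
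$$
q_n(t)=e^{i\omega_nt}\cC_n(q(0))-\cC_n(q(t))+O(n^{-\nu}+n^{1-4\nu}).
$$
By Theorem~\ref{thm:W}, $q(t)-W(t)q(0)$ is bounded in $H^{\beta-1}$ with $\beta=\min(3\nu,1)>\nu$. By the trilinear form of \eqref{XT} and Lemma~\ref{lem:XT}, replacing $q(t)$ by $W(t)q(0)$ in $\cC_n$ costs $O(n^{1-2\nu-\beta})$. Thus
\begin{equation}\label{cub}
q_n(t)=e^{i\omega_nt}\cC_n(q(0))-\cC_n(W(t)q(0))+O(n^{-3s-2-\eps}).
\end{equation}

Let $n_j=10^{2j^2}$, $l_j=10^{2j-1}$, and
$$
q(0)=2\sum_{j\ge1}A_j\big(\cos n_jx+\cos(n_j+l_j)x\big),\qquad n=n_j+2l_j.
$$
All the $n_i$ and $l_i$ are distinct powers of ten, so they satisfy no nontrivial relation with integer coefficients of modulus at most five. It follows that $q_n(0)=0$. It also follows that, up to order, the only way to write $n$ as a sum of three frequencies of $q(0)$ is $(n_j+l_j)+(n_j+l_j)-n_j$. Summing over the three orderings,
\begin{gather*}
\cC_n(q(0))=\frac{A_j^3(n_j-l_j)}{n_jl_j^2(n_j+l_j)^2}=n^{-3s-2-o(1)},\\
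\cC_n(W(t)q(0))=e^{i(2\omega_{n_j+l_j}-\omega_{n_j})t}\cC_n(q(0)).
\end{gather*}
If the series in (i) converges at time $t$ with $s_1>3s+2$, then \eqref{cub} forces $e^{i\Omega_jt}\to1$, where by \eqref{F1}
$$
\Omega_j=\omega_{n_j+2l_j}-2\omega_{n_j+l_j}+\omega_{n_j}=6l_j^2(n_j+l_j)+O(n_j^{-2s-1})\to\infty.
$$
Again \eqref{RL} applies.

\subsection{Proof of (ii)}
For $s\ge0$ this is a consequence of (i). Let $-1<s<0$. Some admissible exponent exceeds $\max(s,3s+1)$, so after decreasing $s_1$ we may assume that it is admissible. Take $n_j=10^j$ and $q(0)=2\sum_jA_j\cos n_jx$. Since $1-4\nu<-2s-1$, \eqref{F2} gives
$$
\Omega_j:=\omega_{n_j}-n_j^3=-6j^{-2}n_j^{-2s-1}(1+o(1)).
$$
If $q(t)-e^{-t\partial_x^3}q(0)\in H^{s_1}$, then Theorem~\ref{thm:W} shows that $n_j^{s_1}A_j|e^{i\Omega_jt}-1|$ is bounded. For $s\ge-1/2$ we have $\Omega_j\to0$, and this quantity is comparable to $|t|j^{-3}n_j^{s_1-3s-1}$ for large $j$. That is unbounded for every $t\ne0$. For $s<-1/2$, boundedness forces $e^{i\Omega_jt}\to1$, while $|\Omega_j|\to\infty$. So \eqref{RL} applies.

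\subsection{Proof of (iii)}
Let $q(0)=\Phi^{-1}(\eta\,\mathbf e_1+\eta\,n^{-s-1/2}\mathbf e_n)$. If $\eta>0$ is small, then $\|q(0)\|_{H^s}\le1$ for all $n\ge2$, by Theorem~\ref{thm:bir}. We have $S=\{1,n\}$, and \eqref{act} gives $\gamma_1\approx\eta$ and $\gamma_n\approx\eta n^{-s}$. We shall fix $\eta$ small and then let $n\to\infty$. By \eqref{b} and Lemma~\ref{lem:N}(c), $|q_n(0)|=\frac{\gamma_n}2(1+o(1))$.

By \eqref{lin} and \eqref{l1}, $c_n=1+o(1)$, $c_1=c_n|K_{1n}|/K_{11}=o(1)$, and
$$
\frac{n^3-\omega_n}{12n}=c_n\Big(\frac{Q_{11}}{K_{11}}|K_{1n}|-|Q_{1n}|\Big)+\big(Q_{nn}c_n+Q_{n1}c_1\big).
$$
By \eqref{off} and \eqref{diag}, the last bracket is $\xi_n^2(\frac18+o(1))\approx\eta^2n^{-2s-2}$. For the first, let $h_*=\frac12\gamma_1\psi_1(\tau_1)\approx\eta$. Then \eqref{h}, \eqref{off} and \eqref{diag} give
$$
\frac{Q_{11}}{K_{11}}=h_*^2\big(\tfrac12+O(\eta)\big),\qquad|Q_{1n}|\le h_*^2\big(\tfrac13+O(\eta)\big)|K_{1n}|,\qquad|K_{1n}|\approx\frac{\eta^2}{n^4}.
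$$
So the first bracket is comparable to $\eta^4n^{-4}$ if $\eta$ is small. Fix such an $\eta$, and let constants depend on it. Then
$$
n^3-\omega_n\approx n^{-\min(2s+1,3)}.
$$
At the time $t=\pi/(n^3-\omega_n)$, Theorem~\ref{thm:W} gives
$$
|q_n(t)-e^{in^3t}q_n(0)|\ge2|q_n(0)|-O(n^{-s-1})\gtrsim n^{-s}.
$$
Hence $\|q(t)-e^{-t\partial_x^3}q(0)\|_{H^{s_1}}\gtrsim n^{s_1-s}\approx t^\theta$. Since $t\to\infty$ with $n$, the proof is complete. \qed

\end{document}
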